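\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\spar}{\mathrm{spar}}
\newcommand{\aspar}{\widetilde{\mathrm{spar}}}
\newcommand{\adeg}{\widetilde{\mathrm{deg}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\OR}{\mbox{\textsc{Or}}}
\newcommand{\AND}{\mbox{\textsc{And}}}
\newcommand{\Thr}{\mbox{\textsc{Thr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exact versus Approximate De Morgan Sparsity via Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chattopadhyay, Dahiya and Lovett (2025) proved an analogue of the Nisan--Szegedy theorem for sparsity. If a total Boolean function on $\{0,1\}^n$ is point-wise approximated by a real polynomial with $s$ monomials, then its exact polynomial has at most $2^{O(\log^2 s\cdot\log n)}$ monomials. Their proof and its later variants begin by extracting a large family of restrictions from a polynomial with many monomials.

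We give a one-page proof of the same bound that has no such step. We show that each monomial of the exact polynomial is a product of $O(\log s\cdot\log n)$ monomials of the approximating one, and then count the products.

The proof uses a union bound, greedy set cover, and the quadratic relation between degree and approximate degree, on which the earlier proofs also rely.
\end{abstract}

\section{Introduction}

A Boolean function $f:\{0,1\}^n\to\{0,1\}$ is computed by exactly one multilinear real polynomial. The monomials of this polynomial are conjunctions of variables, and they are said to form the \emph{De Morgan basis}. Two basic measures of the size of the representation are its degree $\deg(f)$ and its number of monomials, the sparsity $\spar(f)$. Allowing an error of $1/3$ at each input gives the approximate degree $\adeg(f)$ and the approximate sparsity $\aspar(f)$.

Nisan and Szegedy~\cite{NS94} showed that approximation lowers the degree of a total function at most polynomially. Aaronson et al.~\cite{ABKRT21}, using Huang's sensitivity theorem~\cite{Hua19}, found the optimal relation $\deg(f)=O(\adeg(f)^2)$. Knop et al.~\cite{KLMY21b} conjectured that the logarithm of sparsity behaves similarly. Chattopadhyay, Dahiya and Lovett proved this in the following form.

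\begin{theorem}[Main Theorem, {\cite[Theorem 1.1]{CDL25}}]\label{thm:main}
If $f:\{0,1\}^n\to\{0,1\}$ is a total Boolean function, then
\[
\log\spar(f)=O\big((\log\aspar(f))^2\cdot\log n\big).
\]
\end{theorem}

The purpose of this note is to give a simpler proof. We derive the theorem from a statement about individual monomials, which to our knowledge is new.

\begin{theorem}\label{thm:cover}
Let $Q$ be a polynomial with $s\ge2$ monomials that approximates $f:\{0,1\}^n\to\{0,1\}$ within $1/3$ at every input. Then each monomial of $f$ equals, on $\{0,1\}^n$, a product of $O(\log s\cdot\log n)$ monomials of $Q$.
\end{theorem}

There are only $2^{O(\log^2 s\cdot\log n)}$ such products, which is the bound in Theorem~\ref{thm:main}.

\begin{remark}
In our proof $n$ serves only as an upper bound on the size of a monomial of $f$. Both theorems therefore hold with $\log(\deg(f)+1)$ in place of $\log n$. As stated, both are tight up to a constant factor; see Section~\ref{sec:opt}.
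\end{remark}

\subsection{Our Method}

The proof in~\cite{CDL25} starts from a function of large sparsity and builds a distribution of restrictions. These must leave many variables free, keep $f$ at full degree, and shrink every fixed monomial. The distribution comes from a recursive sampler. Its analysis involves a balancedness lemma, a count of random steps that tracks the weight and range of iterated derivatives, a Chernoff bound, and an induction for the degree bounds.

We never assume that $f$ has many monomials, so we need not find any structure among them. We fix \emph{one} monomial $S$ of $f$ and set all other variables to $0$. Then $f$ has full degree on $S$, and it can be given full degree on any subset of $S$ by fixing the remaining variables. The degree theorem now forces every subset of $S$ to have a large intersection with some surviving monomial of $Q$. Since $Q$ has only $s$ monomials, a union bound shows that this intersection can be taken to be an $\Omega(1/\log s)$ fraction of the subset. Greedy set cover then exhausts $S$.

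This also explains the form of the bound. One factor $\log s$ comes from the fraction covered in each round, the factor $\log n$ is the usual loss of the greedy algorithm, and the other factor $\log s$ is the cost of naming a monomial of $Q$.

\subsection{Other Related Work}

Chattopadhyay, Dahiya and Lovett later recast their sampler in terms of adaptive \emph{max-degree restriction trees}~\cite{CDL25b}. Bhattacharya, Byramji, Chattopadhyay, Dahiya and Lovett~\cite{BBCDL26}, in work on quantum communication, constructed \emph{semi-adaptive} trees. These have a fixed core of $\Omega(\log\spar(f)/\log n)$ variables, and each $\{0,*\}$-pattern on the core extends to a restriction of full degree. Any set shattered by the monomials of $f$ is such a core, so the Sauer--Shelah lemma~\cite{Sau72,She72} supplies one. Applying a random restriction to their core gives the shortest earlier proof of Theorem~\ref{thm:main} that we know.

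We keep two ideas from these works: fixing variables so that a top coefficient stays nonzero, and playing the degree theorem against a union bound over the monomials of $Q$. We dispense with their structural step, whether it is done by a sampler, a tree or a shattered set. In its place is the textbook analysis of greedy set cover~\cite{Joh74,Lov75}. A related covering step appears in the work of Knop et al.~\cite{KLMY21a}, who round a fractional hitting set to hit the monomials of a sparse function with few variables. The restriction methods also give results on $\ell_1$ norms, generalized monomials and communication, which we do not reprove.

\section{Preliminaries}

Polynomials are real and multilinear, and $\log$ is to base $2$. We identify a function on the cube with its polynomial. In particular, a nonzero polynomial is nonzero at some Boolean point. So that the logarithms in Theorem~\ref{thm:main} are meaningful, we assume $n\ge2$ and $f\not\equiv0$.

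\begin{definition}[Monomials, Degree and Sparsity]
For $S\subseteq[n]$, write $x^S=\prod_{i\in S}x_i$. The \emph{monomials} of $P=\sum_S a_Sx^S$ are the sets $S$ with $a_S\ne0$. Their number is $\spar(P)$, and their largest size is $\deg(P)$.
\end{definition}

On the cube $x^Sx^T=x^{S\cup T}$, so a product of monomials is a union of sets. The constant monomial is the empty union.

\begin{definition}[Approximate Measures]
A polynomial $Q$ \emph{approximates} $f$ if $|Q(x)-f(x)|\le1/3$ for all Boolean $x$. The least degree and the least sparsity of such a $Q$ are denoted $\adeg(f)$ and $\aspar(f)$.
\end{definition}

The proof of the main theorem uses one external result, which is also a black box in~\cite{CDL25,BBCDL26}.

\begin{theorem}[{\cite[Theorem 4]{ABKRT21}}]\label{thm:deg}
There is an absolute integer constant $C\ge1$ such that $\deg(g)\le C\cdot\adeg(g)^2$ for all total Boolean functions $g$.\footnote{In~\cite{ABKRT21}, approximating polynomials must also take values in $[0,1]$. By rescaling and standard error reduction, this affects only the constant $C$.}
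\end{theorem}

\section{Sparsity vs.\ Approximate Sparsity}

\paragraph{Proof Overview.}
Let $f=\sum_R a_Rx^R$ be Boolean, and let $Q$ approximate $f$ with $s\ge2$ monomials. Put
\[
k=\lceil\log s\rceil\qquad\text{and}\qquad m=Ck^2 .
\]
Fix a monomial $S$ of $f$, and let $\cT$ be the family of monomials of $Q$ that are contained in $S$. We show that some member of $\cT$ contains $k$ out of any $m$ points of $S$. By sampling, some member of $\cT$ then contains an $\Omega(1/k)$ fraction of any given subset of $S$. Repeating this covers $S$.

\paragraph{Organization of this section.}
Section~\ref{sec:claims} proves these two claims, and Section~\ref{sec:together} deduces both theorems. Section~\ref{sec:opt} concerns tightness and is not needed for the proof.

\subsection{The Monomials of \texorpdfstring{$Q$}{Q} Inside a Monomial of \texorpdfstring{$f$}{f}}\label{sec:claims}

\begin{claim}\label{claim:list}
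For every list $i_1,\dots,i_m$ of elements of $S$, with repetitions allowed, there is a $T\in\cT$ such that $i_j\in T$ for at least $k$ indices $j$.
\end{claim}

\begin{proof}
Let $A=\{i_1,\dots,i_m\}$. Set the variables outside $S$ to $0$, and view what remains of $f$ as a polynomial in the variables of $A$. The coefficient of $x^A$ is
\[
\sum_{A\subseteq R\subseteq S}a_R\,x^{R\setminus A},
\]
which is a nonzero polynomial because $a_S\neq0$. Fix the variables of $S\setminus A$ to a Boolean point where it does not vanish. Finally, substitute $x_i=\prod_{j:\,i_j=i}y_j$ for each $i\in A$. Only $x^A$ turns into $y_1\cdots y_m$, so $f$ has become a Boolean function $g(y_1,\dots,y_m)$ of degree $m$.

The same substitutions turn $Q$ into a polynomial that approximates $g$. By Theorem~\ref{thm:deg}, its degree is at least $\sqrt{m/C}=k$. A monomial $x^T$ of $Q$ becomes either $0$ or $\prod_{j:\,i_j\in T}y_j$, and it becomes $0$ whenever $T\not\subseteq S$. Hence some $T\in\cT$ has $i_j\in T$ for at least $k$ indices $j$.
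\end{proof}

\begin{claim}\label{claim:fraction}
For every nonempty $U\subseteq S$, there is a $T\in\cT$ with $|T\cap U|\ge|U|/(6Ck)$.
\end{claim}

\begin{proof}
Draw $i_1,\dots,i_m$ independently and uniformly from $U$. By Claim~\ref{claim:list}, some $T\in\cT$ always contains $k$ of the draws. Let $\delta=\max_{T\in\cT}|T\cap U|/|U|$. A union bound over $T$ and the $k$ positions gives
\[
1\;\le\; s\binom mk\delta^k\;\le\;2^k\Big(\frac{em}{k}\Big)^k\delta^k\;=\;(2eCk\,\delta)^k .
\]
So $\delta\ge1/(2eCk)\ge1/(6Ck)$.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Start with $U=S$. While $U$ is nonempty, take the set $T$ given by Claim~\ref{claim:fraction} and replace $U$ by $U\setminus T$. Each round multiplies $|U|$ by at most $1-1/(6Ck)\le e^{-1/(6Ck)}$. Since $|S|\le n$, the process stops within
\[
r=\lceil 6Ck\ln(n+1)\rceil=O(\log s\cdot\log n)
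\]
rounds. The chosen sets cover $S$ and lie inside $S$, so their union is $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ approximate $f$ with $s=\aspar(f)$ monomials. If $s\ge2$, every monomial of $f$ is a union of at most $r$ of these $s$ sets. Therefore $\spar(f)\le(s+1)^r$, and
\[
\log\spar(f)\le r\log(s+1)=O(\log^2s\cdot\log n).
\]
If $s=1$, then $Q=c\,x^T$. As $f$ is obtained by rounding $Q$ and $f\not\equiv0$, we get $f=x^T$ and $\log\spar(f)=0$.
\end{proof}

\subsection{Discussion on the Optimality of Our Results}\label{sec:opt}

\paragraph{The use of Theorem~\ref{thm:deg}.}
Any proof of the main theorem must use or reprove Theorem~\ref{thm:deg}, up to logarithmic factors. Given $g$ on $n$ bits, form $f$ by replacing each variable with a two-bit parity $u_i+v_i-2u_iv_i$. Distinct monomials of $g$ expand into disjoint sets of monomials, so $\spar(f)\ge3^{\deg(g)}$. Also $\aspar(f)\le(2n+1)^{2\adeg(g)}$. Theorem~\ref{thm:main} thus implies $\deg(g)=O(\adeg(g)^2\log^3n)$.

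\paragraph{Optimality of the bounds.}
In~\cite{CDL25}, the function $\OR_n$ shows that the square in Theorem~\ref{thm:main} is needed. The function $\Thr^n_{n-1}$, which accepts the inputs with at most one zero, shows that some dependence on $n$ is needed. Composing the two kinds of example shows that the whole bound is attained.

\begin{claim}\label{claim:tight}
For infinitely many $n$, there is an $f:\{0,1\}^n\to\{0,1\}$ with $\log\spar(f)=\Omega(\log^3n)$ and $\log\aspar(f)=O(\log n)$.
\end{claim}

\begin{proof}
For an integer $t\ge1$, let $b=2^t$, $n=t^2b$ and $f=\AND_{t^2}\circ\Thr^b_{b-1}$. Then $t=\Theta(\log n)$. On a block $B$ of $b$ variables, the inner function is $\sum_{i\in B}x^{B\setminus\{i\}}-(b-1)x^B$. Hence $\spar(f)=(b+1)^{t^2}\ge2^{t^3}$.

Call the sum of the absolute values of the coefficients of a polynomial its \emph{weight}. Weight is subadditive and submultiplicative on the cube. The polynomial
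\[
\phi_B=2\prod_{i\in B}\frac{1+x_i}{2}-x^B
\]
is an averaged form of the test used in~\cite{CDL25}. It has weight at most $3$, equals $1$ if $B$ has at most one zero, and lies in $[0,1/2]$ otherwise. Let $q$ be the average of $\phi_B$ over the $t^2$ blocks, and let $\gamma=(1-1/(2t^2))^{-1}\le2$. Then $\gamma q=\gamma$ on $f^{-1}(1)$ and $\gamma q\in[0,1]$ on $f^{-1}(0)$.

The Chebyshev polynomial $\Ch_d$ of degree $d=4t$ is bounded by $1$ in absolute value on $[0,1]$, and $\Ch_d(\gamma)\ge1+d^2(\gamma-1)\ge9$. So $p=\Ch_d(\gamma q)/\Ch_d(\gamma)$ is within $1/9$ of $f$ everywhere. Since $\gamma q$ has weight at most $6$, the recurrence $\Ch_{j+1}(z)=2z\Ch_j(z)-\Ch_{j-1}(z)$ shows that $p$ has weight $W\le13^d$.

We finish with the sampling argument of~\cite{BS92,Gro97}. Draw $N$ monomials $x^T$ of $p$ independently, with probabilities proportional to the absolute values of their coefficients. Average the terms $\pm Wx^T$, each with the sign of its coefficient. At each input the expected value is $p(x)$. By Hoeffding's inequality and a union bound over the cube, for some $N=O(nW^2)$ there is an outcome within $2/9$ of $p$ everywhere. Thus $\aspar(f)\le N=2^{O(t)}$.
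\end{proof}

So Theorem~\ref{thm:main} is tight up to a constant factor. The same is true of Theorem~\ref{thm:cover}. For this $f$ and $s=\aspar(f)$, any bound $r$ on the number of factors must satisfy $(s+1)^r\ge\spar(f)$, which forces $r=\Omega(\log^2n)=\Omega(\log s\cdot\log n)$.

\end{document}
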